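# A short proof of Rush's formula for the Lusztig–Vogan bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rush gave a recursive formula for the Lusztig–Vogan bijection of $GL_n(\mathbb C)$. He proved it by comparison with two other algorithms. We give a short direct proof, whose combinatorial part consists of two elementary estimates. The proof also identifies the output of each round of the recursion and shows that its tie-breaking rules are unnecessary.

## 1. Statement and background

### 1.1 The bijection

Let $G=GL_n(\mathbb C)$, let $B$ be the upper triangular subgroup, and let $\mathcal N$ be the nilpotent cone. Write $K^G(Z)$ for the Grothendieck group of $G$-equivariant coherent sheaves on $Z$, and put $K=K^G(\mathcal N)$.

We identify the set $\Lambda^+$ of dominant weights with the set of multisets of $n$ integers. We write $\operatorname{dom}(\eta)$ for the weakly decreasing rearrangement of $\eta\in\mathbb Z^n$. In the root order, $\kappa\le\lambda$ means that the totals agree and that, for each $r$, the sum of the $r$ largest entries of $\kappa$ is at most the corresponding sum for $\lambda$. Only finitely many dominant weights lie below a given one.

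For a parabolic $P\supseteq B$ with nilradical $\mathfrak u$, let
$$\pi_P:T^*(G/P)=G\times^P\mathfrak u\to\mathcal N$$
be the natural proper map. For a $P$-module $M$, pull the bundle $G\times^PM$ back to $T^*(G/P)$ and apply $R\pi_{P*}$. Call the resulting class $A^P(M)\in K$. It is additive in $M$. For $\eta\in\mathbb Z^n$, put $A_\eta=A^B(\mathbb C_\eta)$.

Let $\Omega$ be the set of multisets $\omega=\{(a_i,\nu_i)\}_{i=1}^\ell$ of pairs of integers with $a_i\ge1$ and $\sum a_i=n$. Sorting the pairs in decreasing lexicographic order gives Rush's notation $(\alpha,\nu)$, where $\alpha$ is a partition of $n$.

Such an $\omega$ specifies a nilpotent orbit and an irreducible equivariant bundle on it, as follows. Choose a basis $v_{ij}$ of $\mathbb C^n$, with $1\le j\le a_i$, and define
$$xv_{ij}=v_{i,j-1},\qquad v_{i0}=0. \tag{1}$$
Let $\mathcal O$ be the orbit of $x$. The centralizer $G_x$ has a Levi factor $H$ that is a product of general linear groups, one for each distinct value $a$ among the $a_i$. The factor for $a$ acts on the indices $i$ with $a_i=a$, in the same way for every $j$. Let $V_\omega$ be the irreducible $G_x$-module whose highest weight on this factor is the multiset $\{\nu_i:a_i=a\}$.

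Let $IC_\omega\in K$ be the class of the associated coherent intersection cohomology complex. This is the direct image of a complex on $\overline{\mathcal O}$ whose restriction to $\mathcal O$ is a shift of the bundle $G\times^{G_x}V_\omega$. The following theorem defines the Lusztig–Vogan bijection $\gamma$.

**Theorem B** (Bezrukavnikov [Be, Corollary 4], in the form stated in [R, Theorem 1.1]). *The families $\{A_\lambda\}_{\lambda\in\Lambda^+}$ and $\{IC_\omega\}_{\omega\in\Omega}$ are $\mathbb Z$-bases of $K$. There is a unique bijection $\gamma:\Omega\to\Lambda^+$ such that*
$$IC_\omega\in\pm A_{\gamma(\omega)}+\operatorname{span}\{A_\kappa:\kappa\in\Lambda^+,\ \kappa<\gamma(\omega)\}.$$

We use the same notation for all $n$. For $n=0$, both $\Omega$ and $\Lambda^+$ consist of the empty multiset.

### 1.2 Rush's algorithm

Let $\omega=\{(a_i,\nu_i)\}_{i=1}^\ell$ be nonempty. For $J\subseteq\{1,\dots,\ell\}$ and $i\notin J$, put
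$$c(i,J)=\left\lceil\frac1{a_i}\Big(\nu_i-\sum_{k\in J}\min(a_i,a_k)+\sum_{k\notin J\cup\{i\}}\min(a_i,a_k)\Big)\right\rceil .$$

One *round* of the algorithm has $\ell$ steps. At step $p$, let $J=\{r_1,\dots,r_{p-1}\}$. Choose $r_p\notin J$ to maximize $c(\,\cdot\,,J)$, and call the maximum $c_p$. With $z_0=+\infty$, set
$$z_p=\min(c_p,\ z_{p-1}-2),\qquad \iota_p=z_p-(\ell+1-2p). \tag{2}$$
The *residue* of the round is the multiset
$$\{(a_{r_p}-1,\ \nu_{r_p}-\iota_p):a_{r_p}>1\}.$$
Repeat on the residue until it is empty. The output $\mathfrak A(\alpha,\nu)$ is the concatenation of the sequences $\iota$ from the successive rounds.

This is the algorithm of [R, §2.2], with $r_p=\sigma^{-1}(p)$. Rush breaks ties by largest $a_i$, then largest $\nu_i$, then smallest $i$. We allow ties to be broken arbitrarily, so the numbering of the pairs plays no role.

Round $j$ has $\alpha_j^*$ steps, where $\alpha^*$ is the conjugate partition. The vector $2\rho_\alpha$ is the concatenation of the sequences $(m-1,m-3,\dots,1-m)$ for $m=\alpha_1^*,\alpha_2^*,\dots$. Hence **$\mathfrak A(\alpha,\nu)+2\rho_\alpha$ is the concatenation of the sequences $z$.**

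### 1.3 The theorem

For a nonempty multiset $\lambda$ of integers, define its *greedy sequence* $g(\lambda)=(y_1,\dots,y_\ell)$ as follows. Take $y_1=\max\lambda$. Then let $y_{i+1}$ be the largest element of $\lambda$ that is at most $y_i-2$, for as long as one exists. Let $\lambda'$ be $\lambda$ with one copy of each $y_i$ removed.

**Theorem 1.** *For every $n$, every $(\alpha,\nu)\in\Omega$, and every way of breaking ties,*
$$\gamma(\alpha,\nu)=\operatorname{dom}\big(\mathfrak A(\alpha,\nu)+2\rho_\alpha\big).$$
*More precisely, if $\lambda=\gamma(\alpha,\nu)$, then $\mathfrak A(\alpha,\nu)+2\rho_\alpha$ is the concatenation of $g(\lambda),g(\lambda'),g(\lambda''),\dots$.*

### 1.4 Previous work and what is new

The bijection was conjectured by Lusztig and by Vogan, and established in general by Bezrukavnikov [Be]. For $GL_n$, Achar [A1, A2] gave algorithms for $\gamma$ and $\gamma^{-1}$. Xi [X] and Kim–Pylyavskyy [KP] approach the type $A$ bijection through cells in affine Weyl groups.

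The displayed formula in Theorem 1, with Rush's tie-breaking rule, is the main theorem of [R]. Rush's proof is the only one I know, though I have not been able to search the recent literature. It introduces a second, branching algorithm and shows by a long analysis that its outputs are "distinguished" diagrams. It then applies Achar's theorems on the uniqueness and norm-minimality of those diagrams. It also uses the Parthasarathy–Ranga Rao–Varadarajan (PRV) theorem.

The present proof starts from the weight $\lambda$ instead. We arrange its entries in a diagram and show that one round of the algorithm removes the first column (Lemma 2). This makes the evident candidate for $\gamma^{-1}$ injective, and injectivity together with triangularity forces it to equal $\gamma^{-1}$.

Lemma 2 and this deduction are the new contributions. They replace the branching algorithm, the theory of distinguished diagrams, Achar's forward algorithm, norm minimization, and PRV. They also give the two refinements in Theorem 1.

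Two ingredients are due to Achar. The diagrams of §2 are his weight diagrams, and $D(\lambda)$ is his construction for $\gamma^{-1}$ (see [A2, §6] and the appendix of [R]). The bound in §4 follows the approach of [A2, §2]. We prove everything we need about both, and assume no result of Achar or Rush. Besides Theorem B, we use only standard tools, chiefly Borel–Weil–Bott and the localization sequence, which are stated in §4.

## 2. Diagrams

A *diagram* $Y$ is a list of nonempty, left-justified rows of integers $(Y_{i1},\dots,Y_{ia_i})$, $1\le i\le\ell$, in which each column decreases by at least $2$ at each step downward. The row lengths may come in any order, and a column skips the rows that are too short. The *content* of $Y$ is the multiset of its entries.

For a set $I$ of row indices, let
$$N_j(I)=\#\{k\in I:a_k\ge j\}.$$
We write $N_j[b,e]$ when $I$ is the integer interval $[b,e]$, which may be empty. Define
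$$X_{ij}=Y_{ij}+N_j[1,i-1]-N_j[i+1,\ell],\qquad
\omega(Y)=\Big\{\Big(a_i,\ \sum_{j=1}^{a_i}X_{ij}\Big)\Big\}_{i=1}^\ell. \tag{3}$$
Thus $X$ is obtained by subtracting $(m-1,m-3,\dots,1-m)$ from each column of $Y$ with $m$ entries. In particular, the columns of $X$ weakly decrease.

Let $Y^\vee$ be the diagram obtained by negating all entries and reversing the order of the rows. Let $\lambda^\vee$ be $\lambda$ with all entries negated, and let $\omega^\vee$ be $\omega$ with all $\nu_i$ negated. By (3), $\omega(Y^\vee)=\omega(Y)^\vee$.

**The diagram $D(\lambda)$.** We construct recursively a diagram $D(\lambda)$ of content $\lambda$ in which adjacent entries of a row differ by at most $1$. Let $D(\varnothing)$ be empty. For nonempty $\lambda$, write $g(\lambda)=(y_1,\dots,y_\ell)$. By the definition of $g$,
$$\text{every element of $\lambda$ lies in exactly one of the disjoint sets }\{y_i,\ y_i-1\}. \tag{4}$$

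Take $g(\lambda)$ as the first column. The diagram $D((\lambda')^\vee)^\vee$ has content $\lambda'$. Attach each of its rows to the right of the unique $y_i$ such that the row begins with $y_i$ or $y_i-1$. The first entries of these rows decrease by at least $2$ at each step. So distinct rows are attached to distinct $y_i$, and their order is preserved. The result is therefore a diagram with the required properties.

**Example.** For $\lambda=(8,7,6,6,5,4,3,3,2,2,0)$,
$$D(\lambda)=\begin{matrix}8&7&&\\6&5&6&\\4&&&\\2&2&3&3\\0&&&\end{matrix}
\qquad\qquad
X=\begin{matrix}4&5&&\\4&5&5&\\4&&&\\4&4&4&3\\4&&&\end{matrix}$$
and $\omega(D(\lambda))=([4,3,2,1,1],[15,14,9,4,4])$.

## 3. One round removes one column

**Lemma 2.** *Let $Y=D(\lambda)$ with $\lambda$ nonempty, and let $Y'$ be $Y$ with its first column and any resulting empty rows deleted. However ties are broken, a round applied to $\omega(Y)$ produces $z=g(\lambda)$ and has residue $\omega(Y')$.*

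*Proof.* Write $g(\lambda)=(y_1,\dots,y_\ell)$. Divide $[1,\ell]$ into *blocks*, the maximal intervals along which $y_i$ drops by exactly $2$ at each step. Then $X_{i1}=y_i-(\ell+1-2i)$ is constant on each block.

Let $[b,e]$ be a block. Since $y$ drops by at least $3$ between blocks, (4) shows that neither $y_b+1$ nor $y_e-2$ occurs in $\lambda$. A row moves in steps of at most $1$, so it cannot cross a missing value. Hence
$$y_e-1\le Y_{ij}\le y_b\qquad\text{for all } i\in[b,e] \text{ and } j\le a_i. \tag{5}$$

For any set $I$ of rows, $\sum_{k\in I}\min(a_i,a_k)=\sum_{j=1}^{a_i}N_j(I)$. Substituting (3) into the definition of $c$ therefore gives
$$c(i,J)=\Big\lceil\frac1{a_i}\sum_{j=1}^{a_i}t_j\Big\rceil,
\qquad t_j=Y_{ij}+2N_j[1,i-1]-2N_j(J). \tag{6}$$
We need two estimates. In both, $|J|=p-1$.

**Upper estimate.** *If $b$ begins a block, $J\subseteq[1,b-1]$, and $i\ge b$, then $c(i,J)\le y_b+2(b-p)$.*

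By (5), all entries in rows $b,\dots,\ell$ are at most $y_b$. Columns drop by at least $2$ at each step, so $Y_{ij}+2N_j[b,i-1]\le y_b$. Hence, for every $j\le a_i$,
$$t_j=Y_{ij}+2N_j[b,i-1]+2N_j\big([1,b-1]\setminus J\big)\le y_b+2(b-p).$$

**Lower estimate.** *If $[b,e]$ is a block, $[1,b-1]\subseteq J\subsetneq[1,e]$, and $i$ is a shortest row in $[1,e]\setminus J$, then $c(i,J)\ge y_p$.*

Here both $i$ and $p$ lie in $[b,e]$. For $j\le a_i$, all $e-p+1$ rows of $[1,e]\setminus J$ reach column $j$. So $N_j(J)=N_j[1,e]-(e-p+1)$, which gives
$$t_j=\big(Y_{ij}-2N_j[i+1,e]\big)+2(e-p).$$
By (5) and the column condition, the first term on the right is at least $y_e-1$. For $j=1$ it equals $y_e$. Since $y_e+2(e-p)=y_p$, we have $t_j\ge y_p-1$ for all $j$, and $t_1=y_p$. The average in (6) thus exceeds $y_p-1$, so its ceiling is at least $y_p$.

**The round.** We show by induction on $p$ that $r_p$ lies in the same block as $p$ and that $z_p=y_p$. Let $[b,e]$ be the block of $p$. By induction, $J=\{r_1,\dots,r_{p-1}\}$ satisfies $[1,b-1]\subseteq J\subsetneq[1,e]$. The lower estimate gives $c_p\ge y_p$.

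If $i>e$, the upper estimate for the block beginning at $e+1$ gives
$$c(i,J)\le y_{e+1}+2(e+1-p)\le y_e-3+2(e+1-p)=y_p-1.$$
So no such $i$ is chosen, and $r_p\in[b,e]$. There are two cases for $z_p$.

- If $p>b$, then $z_{p-1}-2=y_p\le c_p$.
- If $p=b$, the upper estimate gives $c_p\le y_p$, so $c_p=y_p\le z_{p-1}-2$.

In both cases (2) gives $z_p=y_p$, completing the induction.

Finally, $\iota_p=X_{p1}=X_{r_p,1}$, because $p$ and $r_p$ lie in the same block. The round therefore subtracts from each row sum of $X$ the first entry of that row. Its residue is $\omega(Y')$. ∎

## 4. Every diagram bounds $\gamma$ from above

We use two standard facts.

**Localization** [CG, §5.2]. If $Z'$ is a closed $G$-stable subvariety of $Z$, then
$$K^G(Z')\to K^G(Z)\to K^G(Z\setminus Z')\to0$$
is exact. For the orbit $\mathcal O$ of $x$, taking the fibre at $x$ identifies $K^G(\mathcal O)$ with the Grothendieck group of $G_x$-modules.

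**Borel–Weil–Bott** [Bo]. Let $P\supseteq B$ have block diagonal Levi factor $L$, with positive roots $\Phi_L^+$ and longest Weyl group element $w_L$. Put
$$\chi_P(\eta)=\sum_k(-1)^k\big[H^k(P/B,\ P\times^B\mathbb C_\eta)\big].$$
If $\mu$ is $L$-dominant, then $\chi_P(w_L\mu)=[W^\mu]$, where $W^\mu$ is the irreducible $L$-module of highest weight $\mu$, regarded as a $P$-module. If $\Phi_L^+$ consists of a single root $\theta$, with reflection $s$, then $\chi_P(s\eta+\theta)=-\chi_P(\eta)$ for all $\eta$. (As in [R], the roots of $B$ are the positive ones.)

**Proposition 3.** *If $Y$ is a diagram of content $\lambda$, then $\gamma(\omega(Y))\le\lambda$.*

*Proof.* Put $\omega=\omega(Y)$. Label the standard basis of $\mathbb C^n$ as $v_{ij}$ by reading the boxes of $Y$ column by column from the left, each column from top to bottom. Define $x$ by (1), and let $P\supseteq B$ be the stabilizer of the flag $(\ker x^j)_j$. Its Levi factor $L$ has one general linear factor for each column, and we have $G_x\subseteq P$ and $H\subseteq L$.

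The weight $\mu=(X_{ij})$ is $L$-dominant. We expand $A^P(W^\mu)$ in both bases of $K$.

**Step 1: $V_\omega$ is a composition factor of $W^\mu|_{G_x}$.** The upper triangular Borel subgroup of $H$ lies in $B\cap L$. An element $(h_i)$ of its diagonal torus multiplies $v_{ij}$ by $h_i$. So a highest weight vector of $W^\mu$ is also a highest weight vector for $H$, of weight $(\sum_jX_{ij})_i$. This is the highest weight of $V_\omega$.

**Step 2: $IC_\omega$ has nonzero coefficient in $A^P(W^\mu)$.** A point of $G\times^P\mathfrak u$ is a pair $(F_\bullet,\xi)$, where $F_\bullet$ is a flag with $\dim F_j=\dim\ker x^j$ and $\xi F_j\subseteq F_{j-1}$. Thus $F_j\subseteq\ker\xi^j$. Equality for all $j$ is a nonempty open condition, and it holds exactly when $\xi\in\mathcal O$.

It follows that $\pi_P$ maps onto $\overline{\mathcal O}$ and is an isomorphism over $\mathcal O$, with inverse $\xi\mapsto((\ker\xi^j)_j,\xi)$. Hence $A^P(W^\mu)$ comes from a class on $\overline{\mathcal O}$ whose restriction to $\mathcal O$ is $W^\mu|_{G_x}$.

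For closed $G$-stable $Z\subseteq\mathcal N$, localization and induction on the number of orbits show that $K^G(Z)$ is spanned by the $IC$ classes of orbits in $Z$. Apply this to $Z=\overline{\mathcal O}\setminus\mathcal O$, and use localization on $\overline{\mathcal O}$. The coefficient of $IC_\omega$ in $A^P(W^\mu)$ is then, up to sign, the multiplicity of $V_\omega$ in $W^\mu|_{G_x}$. By Step 1 it is nonzero.

**Step 3: expansion in the classes $A_\kappa$.** For a set $E$ of roots, write $\Sigma E$ for its sum. For any parabolic $P\supseteq B$ and any weight $\eta$,
$$A^P(\chi_P(\eta))=\sum_{E\subseteq\Phi_L^+}(-1)^{|E|}A_{\eta-\Sigma E}. \tag{7}$$
To see this, push the line bundle defined by $\eta$ on $G\times^B\mathfrak u$ forward to $\mathcal N$ in two ways. Going through the $P/B$-bundle $G\times^B\mathfrak u\to G\times^P\mathfrak u$ gives the left side. Going through the inclusion $G\times^B\mathfrak u\subseteq G\times^B\mathfrak n$, where $\mathfrak n$ is the nilradical for $B$, gives the right side. Indeed, the terms of the Koszul resolution of this subbundle come from the $B$-modules $\bigwedge^k(\mathfrak n/\mathfrak u)^*$, whose weights are the $-\Sigma E$ with $|E|=k$.

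First apply (7) to the minimal parabolic of a simple root $\theta$, with reflection $s$. Borel–Weil–Bott gives
$$A_\eta-A_{\eta-\theta}=A_{s\eta}-A_{s\eta+\theta}.$$
So $d(\eta)=A_\eta-A_{s\eta}$ satisfies $d(\eta)=d(\eta-\theta)$. Since $s\eta\in\eta+\mathbb Z\theta$, we get $d(\eta)=d(s\eta)=-d(\eta)$. As $K$ is free, $d=0$. Therefore $A_\eta=A_{\operatorname{dom}(\eta)}$ for all $\eta$.

Now apply (7) to our $P$ with $\eta=w_L\mu$, and act on each subscript by $w_L$. Since $-w_L$ permutes $\Phi_L^+$, we obtain
$$A^P(W^\mu)=\sum_{E\subseteq\Phi_L^+}(-1)^{|E|}A_{\operatorname{dom}(\mu+\Sigma E)}. \tag{8}$$

**Step 4: every subscript in (8) is at most $\lambda$.** Choose $r$ boxes in a column with $m$ boxes. The corresponding coordinates of $\mu$ sum to at most the sum of the top $r$ entries of that column of $X$. The corresponding coordinates of $\Sigma E$ sum to at most $r(m-r)$, since only roots joining a chosen box to an unchosen one contribute. Now
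$$r(m-r)=(m-1)+(m-3)+\dots+(m-2r+1).$$
So the chosen coordinates of $\mu+\Sigma E$ sum to at most the sum of the top $r$ entries of that column of $Y$.

Adding over columns, any $q$ coordinates of $\mu+\Sigma E$ sum to at most the sum of the $q$ largest entries of $\lambda$. The totals agree, so $\operatorname{dom}(\mu+\Sigma E)\le\lambda$.

**Conclusion.** Inverting the triangular matrix of Theorem B on the finite set $\{\kappa\in\Lambda^+:\kappa\le\lambda\}$ gives
$$\operatorname{span}\{A_\kappa:\kappa\in\Lambda^+,\ \kappa\le\lambda\}=\operatorname{span}\{IC_\tau:\gamma(\tau)\le\lambda\}.$$
By Steps 3 and 4, $A^P(W^\mu)$ lies in this span. By Step 2, $\gamma(\omega)\le\lambda$. ∎

## 5. Proof of Theorem 1

Define two maps $\Lambda^+\to\Omega$ by
$$\beta(\lambda)=\omega(D(\lambda)),\qquad
\bar\beta(\lambda)=\omega\big(D(\lambda^\vee)^\vee\big)=\beta(\lambda^\vee)^\vee.$$
Deleting the first column of $D(\lambda)$ leaves $D((\lambda')^\vee)^\vee$. So Lemma 2 says:
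$$\text{a round applied to }\beta(\lambda)\text{ produces }z=g(\lambda)\text{ and has residue }\bar\beta(\lambda'). \tag{9}$$

*Both maps are injective.* We use induction on $n$, the case $n=0$ being trivial. By (9), $\beta(\lambda)$ determines $g(\lambda)$ and $\bar\beta(\lambda')$. By induction it determines $\lambda'$, and hence $\lambda$. So $\beta$ is injective, and therefore so is $\bar\beta$.

*Both maps equal $\gamma^{-1}$.* Let $f$ be $\gamma\circ\beta$ or $\gamma\circ\bar\beta$. Then $f$ is injective, and $f(\lambda)\le\lambda$ by Proposition 3. If $f$ is not the identity, choose a minimal $\lambda$ that it moves. Then $f(\lambda)<\lambda$, so $f(f(\lambda))=f(\lambda)$ by minimality. This contradicts injectivity. Hence $\beta=\bar\beta=\gamma^{-1}$.

Now (9) says that a round applied to $\gamma^{-1}(\lambda)$ produces $z=g(\lambda)$ and has residue $\gamma^{-1}(\lambda')$. Starting from $(\alpha,\nu)=\gamma^{-1}(\lambda)$, the successive rounds therefore produce
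$$g(\lambda),\ g(\lambda'),\ g(\lambda''),\ \dots.$$
Their concatenation is $\mathfrak A(\alpha,\nu)+2\rho_\alpha$, and it is a rearrangement of $\lambda=\gamma(\alpha,\nu)$. ∎

**Remark.** The norm-minimality through which Rush proves his theorem now follows as a consequence. Let $\mu$ be any $L$-dominant weight such that $V_{(\alpha,\nu)}$ occurs in $W^\mu$. The proof of Proposition 3, from Step 2 onward, gives $\gamma(\alpha,\nu)\le\operatorname{dom}(\mu+2\rho_\alpha)$. Equality holds for the weight $\mu$ coming from $D(\gamma(\alpha,\nu))$. For dominant $\kappa\le\lambda$ we have $\|\lambda\|^2-\|\kappa\|^2=\langle\lambda-\kappa,\lambda+\kappa\rangle\ge0$. Hence the minimum of $\|\mu+2\rho_\alpha\|$ over all such $\mu$ is $\|\gamma(\alpha,\nu)\|=\|\mathfrak A(\alpha,\nu)+2\rho_\alpha\|$.
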